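\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{addenda*}{Addenda}

\newcommand{\cs}{\mathbin{\#}}
\newcommand{\caln}{\mathcal N}
\newcommand{\cptwobar}{\overline{\mathbb C\mathrm P}{}^2}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\interior}{int}

\title{Equivariant corks from doubly slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auckly, Kim, Melvin and Ruberman proved that every finite subgroup $G$ of $\SO(4)$ acts on the boundary of a contractible submanifold of a closed $4$-manifold in such a way that the $|G|$ regluings are pairwise nondiffeomorphic. We give a short proof that starts from no known cork and uses no handle diagrams. It combines the knot surgery formula with the fact that the square knot is a cross-section of an unknotted $2$-sphere.
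\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a \emph{cork} we mean a compact contractible $4$-manifold $C$ together with a diffeomorphism $g$ of its boundary. When $C$ lies in a closed $4$-manifold $X$, one can form the \emph{cork twist}
\[
X_g=(X-\interior C)\cup_g C ,
\]
in which a boundary point $x$ of the first piece is glued to $gx\in\partial C$. The first twist that changes a smooth structure was found by Akbulut \cite{A1}. By \cite{CFHS,Mat}, twists by involutions account for all exotic pairs of closed simply-connected $4$-manifolds. Corks of higher order were constructed by Tange \cite{T} and by Auckly, Kim, Melvin and Ruberman \cite{AKMR}. The purpose of this note is to give a simpler proof of the main theorem of the latter paper.

\begin{thm}\label{A}
Let $G$ be a finite subgroup of $\SO(4)$. There are a closed simply-connected $4$-manifold $X$, a compact contractible $4$-manifold $C\subset X$ and an orientation-preserving action of $G$ on $\partial C$ such that the twists $X_g$, $g\in G$, are all homeomorphic but pairwise nondiffeomorphic. In particular, only the identity of $G$ extends to a diffeomorphism of $C$. If $G$ acts freely on $S^3$, then it acts freely on $\partial C$.
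\end{thm}

The substance of the theorem is that $n=|G|$ different smooth structures can be obtained by filling a single hole with contractible manifolds. In \cite{AKMR} this is deduced from an embedding of the Mazur cork whose twist Akbulut and Yasui \cite{AY} identify, by handle calculus, with a blown-up rational blow-down. A second handle computation supplies a trivial embedding, and $n^2$ embeddings of the two kinds are then arranged in a fiber sum that grows with $n$. Among later treatments, Masuda's \cite{Mas} starts from Gompf's infinite order corks \cite{G}. Melvin and Schwartz \cite{MS} realize any finite list of smooth structures by a cyclic group, using a relative cork theorem and a procedure for consolidating corks. Wong \cite{W} approaches the non-extension statement through Heegaard Floer homology.

Here the fillings are written down directly. Let $K_j$ be the connected sum of $j$ square knots. Since the square knot is doubly slice, the tori $S^1\times K_j\subset S^1\times S^3$ with $j<n$ all have $K_n$ as a cross-section. The knot surgeries on a K3 surface along the $K_j$ therefore agree outside of a homology circle, and one $2$-handle makes that homology circle contractible. Gauge theory is used only to tell the resulting closed manifolds apart.

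The pieces of this argument have precedents. The closest is \cite[Theorem 2.3 and Remark 2.1]{A2}, where Akbulut shows with handle diagrams that surgery along a certain self-concordance of the square knot leaves a $4$-manifold unchanged, while the product concordance changes it; see \cite{JZ} for more on this operation. Gompf's corks \cite{G} are thickened knot exteriors with a $2$-handle along a meridian, and our fillings are the same manifolds with the thickened knot replaced by a concordance. The group action comes from the equivariant boundary sum of \cite{AKMR}, which generalizes a device of Matveyev \cite{Mat}. We apply it to a list of different fillings, as in the pinwheels of \cite{MS}.

If $G$ is only required to act up to isotopy, one speaks of a \emph{weakly equivariant} cork. These were constructed for $(\mathbb Z_2)^n$ in \cite{AKMR} and for finite solvable groups in \cite{Mas}. The last section, which is not needed for Theorem~\ref{A}, removes the restriction on the group.

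\begin{thm}\label{B}
For every finite group $G$, there are a closed simply-connected $4$-manifold $X$, a compact contractible $4$-manifold $C\subset X$ and an embedding of $G$ in the mapping class group of $\partial C$ such that the twists $X_g$, $g\in G$, are pairwise nondiffeomorphic.
\end{thm}

\section{Preliminaries and Statement of Results}

This section fixes terminology and states the three results quoted in the proof of Theorem~\ref{A}. All manifolds and maps are smooth, and corners are rounded without comment.

\subsection*{Fillings}
A \emph{filling} of a closed connected $3$-manifold $Y$ is a compact connected $4$-manifold with an identification of its boundary with $Y$. Two fillings $Z$ and $A$ determine a closed manifold $Z\cup A$. If both are contractible, then $Z\cup A$ is a homotopy sphere, by the van Kampen and Mayer--Vietoris theorems.

\subsection*{The Square Knot}
Let $Q$ be the square knot, the sum of the two trefoils. Zeeman \cite{Z} proved that $1$-twist spun knots are trivial. Applied to the trefoil, this shows that $Q$ is \emph{doubly slice} (see also \cite{S}):
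\begin{equation}\label{zeeman}
\text{some unknotted $2$-sphere $S\subset S^4$ meets the equator $S^3$ transversely in $Q$.}
\end{equation}
Write $K_j$ for the sum of $j$ copies of $Q$, so that $K_0$ is the unknot. Its Alexander polynomial is $(t-1+t^{-1})^{2j}$. This has exactly $4j+1$ nonzero terms, as one sees on replacing $t$ by $-t$.

\subsection*{Knot Surgery}
Let $E$ be a closed simply-connected $4$-manifold with $b_2^+>1$. Let $F\subset E$ be a homologically nontrivial torus that is a regular fiber in a cusp neighborhood and has simply-connected exterior $V$. For a knot $K$ with exterior $P$, a \emph{knot surgery} $E_K$ is any manifold $V\cup(S^1\times P)$ whose gluing map matches the homology class of a longitude of $K$ with that of a meridian of $F$. Fintushel and Stern \cite[\S1 and Theorem 1.5]{FS} proved that every such manifold is homeomorphic to $E$ and has Seiberg--Witten invariant
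\begin{equation}\label{fs}
\SW_{E_K}=\SW_E\cdot\Delta_K(t),\qquad t=\exp(2[F]).
\end{equation}

Except in the proof of the first addendum below, $E$ will be the K3 surface $E(2)$, for which $\SW_E=1$, and $F$ will be an elliptic fiber. In $\partial V=S^1\times S^1\times\partial D^2$, each of the first two circle factors has several parallel copies, the \emph{vanishing cycles}, that bound disjoint disks in $V$ with framing $-1$ relative to the product framing \cite[Chapter 8]{GS}. Two of these disks complete a cusp neighborhood of $F$. Fix a third, and let the $2$-handle $h\subset V$ be its tubular neighborhood.

\subsection*{Basic Classes}
As in \cite{AKMR}, we distinguish manifolds by the number $\caln$ of their Seiberg--Witten basic classes. The manifolds in question have nonzero signature, and we orient them to make it negative, so $\caln$ is preserved by all diffeomorphisms. If $X$ is closed and simply-connected with $b_2^+>1$, then
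\begin{equation}\label{sphere}
\caln(X\cs\Sigma)=\caln(X)\quad\text{for every homotopy $4$-sphere $\Sigma$.}
\end{equation}
This is the blow-up formula for a summand with $b_1=b_2=0$; see \cite{KMT} or \cite[Theorem 14.1.1]{Fr}.

\subsection*{Equivariant Corks}
In the language of \cite{AKMR}, Theorem~\ref{A} says that $C$ is a \emph{$G$-cork} and that its embedding in $X$ is \emph{$G$-effective}. The proof produces an $X$ homeomorphic to the K3 surface. Small changes give the following versions of the addenda in \cite{AKMR}.

\begin{addenda*}
\textbf{1)} Whatever the order of $G$, one may take $X=E(k)\cs m\cptwobar$ for any $k\ge2$ and $m\ge1$.

\textbf{2)} If a finite group $G$ acts effectively on the boundary of some compact contractible $4$-manifold, then there is a $G$-cork with a $G$-effective embedding in a closed $4$-manifold.
\end{addenda*}

In \cite{AKMR}, $k$ and $m$ grow quadratically with $|G|$, and the contractible manifold in 2) is assumed to lie in $\mathbb R^4$. On the other hand, the corks built there are boundary sums of Mazur manifolds and hence Stein, which we do not claim for ours.

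\section{Construction of the Corks: the proof of Theorem \ref{A}}

We first show that finitely many of the knot surgeries $E_{K_j}$ agree outside of a contractible piece.

\begin{lemma}\label{fillings}
For each $n>0$, there is a closed $3$-manifold $Y$ with a filling $Z$ and contractible fillings $A_0,\dots,A_{n-1}$ such that $Z\cup A_j$ is a knot surgery $E_{K_j}$.
\end{lemma}

\begin{proof}
Let $P_j$ be the exterior of $K_j$, and put $K=K_n$ and $P=P_n$. Divide $S^1$ into two arcs $I$ and $I'$. We begin by finding a copy of $I'\times P$ in each $S^1\times P_j$.

The torus $S^1\times K_j\subset S^1\times S^3$ meets the sphere $\{1\}\times S^3$ transversely in $K_j$. At each of $n-j$ points of this knot, form the connected sum of the triple
\[
(S^1\times S^3,\ \{1\}\times S^3,\ S^1\times K_j)
\]
with the triple $(S^4,S^3,S)$ of \eqref{zeeman}. Since $S$ is unknotted, the pair consisting of the $4$-manifold and the torus is unchanged up to diffeomorphism, so the torus still has exterior $S^1\times P_j$. But the $3$-sphere now meets the torus in $K$.

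Remove an open bicollar of this $3$-sphere. What remains is the boundary sum of $(I\times S^3,I\times K_j)$ with hemispheres of the copies of $(S^4,S)$, each of which is a $4$-ball containing a disk. It is thus a copy of $I\times S^3$ containing an annulus $R_j$ that runs from $K$ to $K$. If $U_j$ denotes the exterior of $R_j$, then
\begin{equation}\label{split}
S^1\times P_j\ \cong\ U_j\cup(I'\times P),
\end{equation}
where the pieces meet in two copies of $P$.

The rest of $\partial U_j$ is the thickened torus $R_j\times S^1$. Together with $I'\times\partial P$ it forms a torus bundle over the circle with total space $\partial(S^1\times P_j)=T^3$. The monodromy is therefore trivial on homology, and so isotopic to the identity. Hence the identification of the two ends of $U_j$ with $P$ extends to an identification
\[
\partial U_j=\partial(I\times P).
\]
This identifies the boundary of \eqref{split} with $S^1\times\partial P$. The longitude of $K$ is primitive in the homology of this $3$-torus and bounds in $I'\times P$, so it generates the infinite cyclic kernel of $H_1(T^3)\to H_1(S^1\times P_j)$. Thus it is homologous to the longitude of $K_j$, suitably oriented.

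Now glue $S^1\times\partial P$ to $\partial V$ factor by factor, so that the longitude of $K$ goes to the meridian of $F$, and a meridian $\mu$ of $K$ lying over an interior point of $I$ goes to the attaching circle of $h$. Set
\[
Z=\overline{V-h}\,\cup\,(I'\times P),\qquad A_j=U_j\cup h .
\]
These are all fillings of $Y=\partial\big((I\times P)\cup h\big)$. By \eqref{split} we have $Z\cup A_j=V\cup(S^1\times P_j)$, and by the preceding paragraph this is a knot surgery $E_{K_j}$.

Finally, like any concordance exterior in $I\times S^3$, the manifold $U_j$ has the homology of a circle, and its fundamental group is normally generated by the meridian $\mu$. As $h$ is attached along $\mu$, the manifold $A_j$ is simply-connected and acyclic, and hence contractible.
\end{proof}

\subsection*{Proof of Theorem \ref{A}}
Apply Lemma~\ref{fillings} with $n=|G|$. Choose a bijection $j\colon G\to\{0,\dots,n-1\}$ that sends the identity $e$ to $0$. Fix a $3$-ball $D\subset Y$ and an embedding $\beta\colon D\to S^3$ whose images under $G$ are disjoint; a small ball about a point with trivial stabilizer will do.

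Given fillings $W_a$ of $Y$ indexed by $a\in G$, form their \emph{pinwheel} by attaching each $W_a$ to $B^4$ along $D$ by the map $a\beta$. Its boundary
\[
\Big(S^3-\bigcup_{a\in G}a\beta(\interior D)\Big)\ \cup\ \Big(G\times(Y-\interior D)\Big)
\]
does not depend on the fillings. The group $G$ acts on this boundary, linearly on the first piece and by $g(a,y)=(ga,y)$ on the second. The action preserves orientation, and is free if the action on $S^3$ is.

Let $C$ be the pinwheel of the fillings $A_{j(a)}$. It is contractible, being a boundary sum of contractible manifolds. Let $C'$ be the pinwheel of the fillings $Z_e=Z$ and $Z_a=A_0$ for $a\ne e$, and put $X=C'\cup C$. We claim that
\begin{equation}\label{sum}
X_g\ =\ C'\cup_g C\ \cong\ \mathop{\#}_{a\in G}\big(Z_a\cup A_{j(ga)}\big).
\end{equation}
Indeed, $g$ matches the copy of $Y-\interior D$ in $Z_a$ with the one in $A_{j(ga)}$ by the identity, so the attaching balls of these two fillings join to form a $3$-sphere. Cut $X_g$ along these $n$ spheres and cap off with $4$-balls, which amounts to identifying the two halves of each sphere. The outer pieces become the summands in \eqref{sum}, and the central piece becomes $B^4\cup_gB^4=S^4$.

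The summand with $a=e$ is $E_{K_{j(g)}}$, and all the others are homotopy spheres. So $X_g$ is homeomorphic to $E$ by Freedman's theorem \cite{F}, and \eqref{fs} and \eqref{sphere} give
\[
\caln(X_g)=4j(g)+1 .
\]
The $X_g$ are therefore pairwise nondiffeomorphic. If $g$ extends to a diffeomorphism of $C$, then $X_g\cong X_e$, and so $g=e$. \qed

\subsection*{Proof of the Addenda}
For the first, run the same construction in $E=E(k)\cs m\cptwobar$. The description of the vanishing cycles holds in every $E(k)$. Make the blow-ups outside the cusp neighborhood, with exactly one on the core of $h$, and replace that core by its proper transform. The framing of $h$ is then $-2$.

We claim that the homotopy spheres $A_0\cup A_j$ are now standard; compare the remark on doubles in \cite[\S2]{G}. The two copies of $h$ form a $D^2\times S^2$, so $A_0\cup A_j$ is the result of surgery on the circle $\mu$ in the closed manifold $U_0\cup U_j$. Since $\pi_1\SO(3)=\mathbb Z_2$, the result depends only on the parity of the framing, and may be computed using framing $0$. With that framing, $h$ is the normal disk bundle of $R_j$ over a small disk. The rest of $R_j$ consists of two boundary collars and a band joining them. Hence $U_j\cup h$ becomes the exterior of an arc joining the two ends of $I\times S^3$, which is a $4$-ball, and likewise for $U_0\cup h$. A union of two $4$-balls along their boundaries is $S^4$ by \cite{C}, proving the claim.

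It follows from \eqref{sum} that $X_g\cong E_{K_{j(g)}}$. In particular $X=X_e\cong E$, since knot surgery on the unknot only reglues $F\times D^2$ with the same meridian. Now
\[
\SW_E=(t^{1/2}-t^{-1/2})^{k-2}\prod_{i=1}^m(u_i+u_i^{-1}),
\]
where the $u_i$ are the exponentials of the exceptional classes \cite{GS}. Counting terms in \eqref{fs} as before gives $\caln(X_g)=2^m\big(4j(g)+k-1\big)$, so the twists are distinct.

For the second addendum, suppose that $G$ acts effectively on $\partial H$, with $H$ compact and contractible. The fixed sets of the nontrivial elements are nowhere dense, so some point has trivial stabilizer, and we can use $H$ in place of $B^4$ in both pinwheels. The only effect on \eqref{sum} is to add the summand $H\cup_gH$, which is one more homotopy sphere. \qed

\section{Weakly equivariant corks for all finite groups}

To prove Theorem~\ref{B}, let $G$ be any group of order $n$. Choose disjoint unit balls in $\mathbb R^3\subset S^3$, indexed by $G$ and parametrized by $D$ as translates of one another. Build $C$, $C'$ and $X$ as in the proof of Theorem~\ref{A}, with these balls in place of the $a\beta(D)$. Let $\mathcal D$ be the group of compactly supported diffeomorphisms of $\mathbb R^3$ that permute the balls by translations. It acts on $\partial C$, permuting the copies of $Y-\interior D$ as it permutes the balls.

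The space of ordered $n$-tuples of disjoint unit balls in $\mathbb R^3$ is simply-connected. Indeed, by rescaling it is homotopy equivalent to the complement in $\mathbb R^{3n}$ of the diagonals, which have codimension $3$. So each permutation $\sigma\in\Sym(G)$ is realized by a motion of the balls through translations, and this motion is unique up to homotopy. Extend it to a compactly supported ambient isotopy, ending at $f_\sigma\in\mathcal D$. By the parametrized isotopy extension theorem \cite{P}, the class of $f_\sigma$ in $\pi_0\mathcal D$ depends only on $\sigma$. Performing one isotopy after another shows that $f_\sigma f_\tau$ and $f_{\sigma\tau}$ have the same class. Restricting to left multiplications, we obtain a homomorphism $g\mapsto[f_g]$ from $G$ to the mapping class group of $\partial C$.

As a diffeomorphism of $S^3$, each $f_g$ is isotopic to the identity, so $B^4\cup_{f_g}B^4=S^4$ and \eqref{sum} holds with the same proof. Thus $\caln(X_g)=4j(g)+1$ once again. The twists are pairwise nondiffeomorphic, and so the homomorphism is injective. \qed

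\end{document}
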